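\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title{Stable exposure of Haar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jenkinson, Li, and Zhao gave an explicit continuous function whose unique
maximizing measure is Haar measure. We construct explicit functions that keep this
property under perturbation, and determine how regular such functions can be. For every
ergodic toral endomorphism and every class $C^\sigma$ of perturbations, we find the
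optimal modulus of continuity up to a constant factor, and our construction attains it.
For the doubling map and Lipschitz perturbations it is $(\log(1/t))^{-1/2}$. We deduce
that Lebesgue measure is uniquely maximizing on a nonempty open subset of $C^\omega$ if
and only if $\omega(t)=O(\omega(e^{-1/t}))$.

The construction is a short recursion that needs no group structure. It applies to every
ergodic measure of every continuous map of a compact metric space, and shows that each
such measure is uniquely maximizing on a nonempty open subset of some $C^\omega$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Exposure and stability}

Let $T$ be a continuous self-map of a compact metric space $(X,\rho)$, and let
$\cM(X,T)$ be the set of its invariant probability measures. Write
$\nu(f)=\int f\,d\nu$. A continuous function $f\colon X\to\R$ \emph{exposes}
$\mu\in\cM(X,T)$ if $\mu$ is its unique maximizing measure, that is, if $\mu(f)>\nu(f)$
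for all other $\nu\in\cM(X,T)$. Jenkinson \cite{Je06b} proved that every ergodic measure
has an exposing function, and asked for an explicit one in the case of Lebesgue measure
and the doubling map \cite[Problem~3.9]{Je06a}. Huang, Jenkinson, Li, and Zhao
\cite[Theorem~D]{HJLZ26} solved this problem, for Haar measure under any ergodic
endomorphism of a compact metrizable abelian group. Hedges \cite[Theorem~5.1]{He26},
working with actions of amenable groups, then combined Edwards' interpolation theorem with
a search through balls in $C(X)$. He obtained a computable exposing function for any given
ergodic measure, with $\mu(f)-\nu(f)$ bounded below by a weak$^*$ distance from $\nu$ to
$\mu$. Neither theorem provides a modulus of continuity.

Regularity becomes essential when one asks for a whole neighbourhood of exposing
functions in a given function space. This is the phenomenon of \emph{locking}
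\cite{Bou01,BZ16}. For expanding maps and Lipschitz functions, only periodic measures can
be locked, by the theorem of Contreras \cite{Co16}. Jiang, Li, and Sun
\cite[Theorem~B]{JLS26} found a Dini modulus for which the Fibonacci measure on the full
shift is locked. That measure is strictly ergodic and has zero entropy.

Here we determine exactly the regularity at which Haar measure on a torus can be stably
exposed, and show that every ergodic measure is locked for a suitable modulus.

\subsection{Setting and main results}

A \emph{modulus} is a bounded, continuous, concave function
$\sigma\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is nondecreasing
and subadditive, and $\sigma(at)\le(1+a)\sigma(t)$. In examples we describe a modulus only
near $0$. Let $[f]_\sigma$ be the Lipschitz constant of $f$ for the metric
$\sigma\circ\rho$, and let $C^\sigma$ be the Banach space with norm
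$\|f\|_\infty+[f]_\sigma$. The Wasserstein distance
\[
W_\sigma(\nu,\mu)=\sup\{\nu(\phi)-\mu(\phi):[\phi]_\sigma\le1\}
\]
is also the least integral of $\sigma\circ\rho$ over couplings of $\nu$ and $\mu$, by
Kantorovich duality. We write $W$ for the distance associated with $\rho$ itself, and set
\[
\omega_f(t)=\sup\{|f(x)-f(x')|:\rho(x,x')\le t\},\qquad
E_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}.
\]

We say that $f$ \emph{locks $\mu$ against $C^\sigma$} if there is $\delta>0$ such that
$f+\phi$ exposes $\mu$ whenever $[\phi]_\sigma<\delta$. This is equivalent to
\begin{equation}\label{eq:gap}
\mu(f)-\nu(f)\ge\delta\,W_\sigma(\nu,\mu)\quad\text{for all }\nu\in\cM(X,T).
\end{equation}
Indeed, \eqref{eq:gap} clearly implies locking, and it follows on taking a supremum over
$\phi$ as soon as $\mu$ is maximizing, uniquely or not, for all these $f+\phi$.

The torus $\T^d=\R^d/\Z^d$ carries the flat metric $|x-x'|$ and Lebesgue measure $m$. We
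begin with the setting of Jenkinson's problem.

\begin{thmx}[Stable exposure for the doubling map]\label{t:A}
Let $Tx=2x$ on $\T$. Set $y_0=1/4$ and, for $k\ge1$,
\[
z_k=\tfrac12\bigl(y_{k-1}+y_{k-1}\circ T^{2^{k-1}}\bigr),\qquad
y_k(x)=\max\bigl\{z_k(x)-2^{-k/2},\,W(E_{2^k}(x),m)\bigr\}.
\]
Then $F=-\frac14+\sum_{k\ge1}(z_k-y_k)$ converges uniformly, and $F+\phi$ exposes $m$
whenever $\Lip(\phi)<1$. Moreover $\omega_F(t)=O((\log(1/t))^{-1/2})$. Every function $f$
that locks $m$ against the Lipschitz functions satisfies
$\liminf_{t\to0}\omega_f(t)(\log(1/t))^{1/2}>0$.
\end{thmx}

An \emph{ergodic toral endomorphism} is a map $Tx=Bx$ of $\T^d$, $d\ge1$, where $B$ is a
nonsingular integer matrix with no root of unity among its eigenvalues. We do not assume
hyperbolicity. For $n\ge2$, define
\[
r_\sigma(n)=
\begin{cases}
\displaystyle n^{-1/2}\int_{1/n}^1\frac{\sigma(t)}{t^{3/2}}\,dt&\text{if }d=1,\\[3mm]
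\displaystyle n^{-1/2}\int_{n^{-1/2}}^1\frac{\sigma(t)}{t^2\sqrt{\log(2nt^2)}}\,dt
 &\text{if }d=2,\\[3mm]
\sigma(n^{-1/d})&\text{if }d\ge3.
\end{cases}
\]
In the next two theorems, $F^\sigma$ is the explicit function \eqref{eq:F} below, with
$\mu=m$.

\begin{thmx}[The optimal regularity of stable exposure]\label{t:B}
Let $T$ be an ergodic toral endomorphism and $\sigma$ any modulus.
\begin{enumerate}
\item[(i)] The function $F^\sigma$ locks $m$ against $C^\sigma$, and
$\omega_{F^\sigma}(e^{-n})=O(r_\sigma(n))$.
\item[(ii)] If a continuous function $f$ locks $m$ against $C^\sigma$, then
$\liminf_{n\to\infty}\omega_f(e^{-n})/r_\sigma(n)>0$.
\end{enumerate}
Thus, for any modulus $\omega$, the space $C^\omega$ contains a function that locks $m$
against $C^\sigma$ if and only if $r_\sigma(n)=O(\omega(e^{-n}))$.
\end{thmx}

For example, take $\sigma(t)=t^\alpha$ with $0<\alpha\le1$, and put $L=\log(1/t)$. The
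optimal modulus is $L^{-\alpha/d}$ if $\alpha<d/2$. For $d=1$ it is $L^{-1/2}\log L$ if
$\alpha=1/2$ and $L^{-1/2}$ if $\alpha>1/2$. For $d=2$ and $\alpha=1$ it is
$L^{-1/2}(\log L)^{1/2}$.

The case $\sigma=\omega$ identifies the spaces in which Lebesgue measure is locked.

\begin{thmx}[Open sets of exposing functions]\label{t:C}
For an ergodic toral endomorphism and a modulus $\omega$, the following are equivalent:
\begin{enumerate}
\item[(i)] $m$ is maximizing for every function in some nonempty open subset of $C^\omega$;
\item[(ii)] $F^\omega\in C^\omega$, and every function in the open unit ball of $C^\omega$
about $F^\omega$ exposes $m$;
\item[(iii)] $\omega(t)=O(\omega(e^{-1/t}))$ as $t\to0$.
\end{enumerate}
\end{thmx}

Condition (iii) fails for every negative power of a finitely iterated logarithm of $1/t$.
It holds for $\omega(t)=\sum_{j\ge1}2^{-j}\min\{1,t/t_j\}$, where $t_1=1$ and
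$t_{j+1}=e^{-1/t_j}$, because this modulus is comparable to $2^{-j}$ on $[t_{j+1},t_j]$.

We now give the general construction. Let $\mu$ be any ergodic measure of $(X,T)$. Put
\begin{equation}\label{eq:q}
P_kf=2^{-k}\sum_{j=0}^{2^k-1}f\circ T^j,\qquad
q_k=\sup\{P_k\cdots P_1\phi:[\phi]_\sigma\le1,\ \mu(\phi)=0\},
\end{equation}
where the supremum is pointwise and the empty product, for $k=0$, is the identity. Set
$y_0=q_0$ and, for $k\ge1$,
\begin{equation}\label{eq:rec}
\begin{gathered}
s_k=P_ky_{k-1}-q_k,\qquad
\varepsilon_k=\bigl(\mu(s_k)-\mu(|s_k-\mu(s_k)|)\bigr)_+,\\
y_k=\max\{P_ky_{k-1}-\varepsilon_k,\,q_k\},
\end{gathered}
\end{equation}
where $a_+=\max\{a,0\}$. Finally, let
\begin{equation}\label{eq:F}
F^\sigma=-q_0+\sum_{k=1}^\infty\min\{s_k,\varepsilon_k\}.
\end{equation}

\begin{thmx}[Stable exposure of every ergodic measure]\label{t:D}
Let $\mu$ be an ergodic measure of a continuous self-map $T$ of a compact metric space $X$.
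\begin{enumerate}
\item[(i)] For every modulus $\sigma$, the series \eqref{eq:F} converges uniformly. Its
remainder after the $k$th term is at most $2\mu(y_k)$, which tends to $0$. Moreover,
\[
\mu(F^\sigma)=0\quad\text{and}\quad\nu(F^\sigma)\le-W_\sigma(\nu,\mu)
\quad\text{for all }\nu\in\cM(X,T).
\]
\item[(ii)] There are a modulus $\omega$ and a function $F$ with $[F]_\omega\le10$ such that
every function in the open unit ball of $C^\omega$ about $F$ exposes $\mu$.
\end{enumerate}
\end{thmx}

The mere existence of a continuous function with the gap in (i) follows from the argument
of \cite[Theorem~3.1]{He26}. What (i) adds is the formula, which involves no search and no
rate of convergence in the ergodic theorem, and which has optimal regularity on tori.

\begin{rem}
Let $\mu$ be Haar measure on a compact metrizable abelian group with nontrivial characters
$\gamma_1,\gamma_2,\ldots$, and let $D(\nu)=\sum_l2^{-l}|\nu(\gamma_l)|^2$. The gap obtained
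in \cite[Proposition~4.4]{HJLZ26} is $2^{-(n+1)(n+6)/2}$, where
$n=\max\{1,\lceil\log_2(1/D(\nu))\rceil\}$. For the metric given by
$\rho(x,x')^2=\sum_l2^{-l}|\gamma_l(x)-\gamma_l(x')|^2$, Theorem~\ref{t:D} gives the gap
$W(\nu,\mu)\ge D(\nu)^{1/2}$.

Unlike those of \cite{HJLZ26}, our approximants are not trigonometric polynomials. For this
metric, however, the limit is even and has mean zero. It is therefore a sum of mean zero
trigonometric polynomials with rational coefficients and summable uniform norms, to which
the frequency relocation of \cite[Section~5]{HJLZ26} applies. This yields a uniformly
convergent Fourier series with rational coefficients and the same gap, but with no control
of the modulus of continuity.
\end{rem}

\subsection{Proof strategy}

As in \cite{HJLZ26}, we alternate Birkhoff averaging, which preserves all invariant
integrals, with a small nonlinear correction. The correction lowers the function $y_k$, but
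never below the obstacle $q_k$, and the obstacle guarantees the gap. The threshold
$\varepsilon_k$ is chosen so that the uniform norm of each correction is at most twice its
mean. The means telescope, so the series converges. The dyadic version in
Theorem~\ref{t:A} resembles the recursion of Derrida and Retaux \cite{DR14}.

On a torus, the remainder of the series is controlled by the mean of
$W_\sigma(E_n(x),m)$ and by the fluctuations of functions of $n$ consecutive iterates. We
show that the first is comparable to $r_\sigma(n)$ and the second is $O(r_\sigma(n))$. The
converse uses periodic points. A typical orbit of period $N$ is at distance at least a
multiple of $r_\sigma(N)$ from $m$, whereas the average of all these orbits is
exponentially close to $m$. A function satisfying \eqref{eq:gap} must therefore oscillate
by that amount at an exponentially small scale.

\subsection{Organisation}

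Section~\ref{s:obstacle} analyses the recursion and proves Theorem~\ref{t:D}.
Section~\ref{s:rate} finds the speed of equidistribution of toral orbits, and
Section~\ref{s:periodic} treats periodic points and fluctuations.
Theorems~\ref{t:A}--\ref{t:C} are proved in Section~\ref{s:optimal}.

\section{Averaging above an obstacle}\label{s:obstacle}

In this section $\mu$ is any ergodic measure of $(X,T)$. An \emph{obstacle} is a sequence
$(q_k)_{k\ge0}$ of nonnegative continuous functions with $q_k\le P_kq_{k-1}$ for all
$k\ge1$. We study the recursion for an arbitrary obstacle, since
Theorem~\ref{t:D}~(ii) needs this freedom.

\begin{lemma}[Convergence of obstacles]\label{l:obstacle}
Every obstacle converges in $L^1(\mu)$ to a constant.
\end{lemma}

\begin{proof}
The numbers $\mu(q_k)$ decrease to some $a\ge0$. The $P_j$ are commuting positive
contractions of $L^1(\mu)$ that fix constants, and $q_k\le P_{l+1}\cdots P_kq_l$ for $l<k$.
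Hence $\mu((q_k-a)_+)\le\|P_kq_l-a\|_{L^1}$. By the ergodic theorem, the right-hand side
tends to $\mu(q_l)-a$ as $k\to\infty$. Letting $l\to\infty$ gives $\mu((q_k-a)_+)\to0$.
Since $\mu(q_k)\to a$, the lemma follows.
\end{proof}

Given an obstacle, define $s_k,\varepsilon_k,y_k$ by \eqref{eq:rec} with $y_0=q_0$, and write
\[
v_k=\mu(|s_k-\mu(s_k)|),\qquad g_k=\min\{s_k,\varepsilon_k\},\qquad
F_k=-q_0+g_1+\dots+g_k.
\]
These objects depend only on $q_0,\ldots,q_k$.

\begin{prop}[Properties of the recursion]\label{p:rec}
For every obstacle, the following hold:
\begin{enumerate}
\item[(i)] $F_k$ converges uniformly to a function $F$, and $0\le F-F_k\le2\mu(y_k)$.
\item[(ii)] $0\le\mu(y_k)-\mu(q_k)\le\frac32v_k$ for $k\ge1$, and $v_k\to0$.
\item[(iii)] $\nu(F)\le-\lim_k\nu(q_k)$ for all $\nu\in\cM(X,T)$, with equality for $\nu=\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $y_{k-1}\ge q_{k-1}$, we have $s_k\ge0$. Thus $0\le g_k\le\varepsilon_k$ and
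$y_k=P_ky_{k-1}-g_k$. In particular, $(y_k)$ is itself an obstacle, and
\begin{equation}\label{eq:tele}
\nu(F_k)=-\nu(y_k)\quad\text{for all }\nu\in\cM(X,T).
\end{equation}
Put $a_k=\mu(s_k)$. Both $(s_k-a_k)_+$ and $(a_k-s_k)_+$ have mean $v_k/2$.

(i) If $\varepsilon_k>0$, then $v_k<a_k$ and $\varepsilon_k\le a_k$. As $s_k\ge0$,
\[
\varepsilon_k-g_k=(\varepsilon_k-s_k)_+\le\frac{\varepsilon_k}{a_k}(a_k-s_k)_+.
\]
The right-hand side has mean at most $\varepsilon_k/2$, so $\varepsilon_k\le2\mu(g_k)$. This
also holds if $\varepsilon_k=0$. Since $\mu(g_j)=\mu(y_{j-1})-\mu(y_j)$, we obtain
$\sum_{j>k}\varepsilon_j\le2\mu(y_k)$, which proves (i).

(ii) We have $y_k-q_k=(s_k-\varepsilon_k)_+\le(s_k-a_k)_++v_k$, which gives the inequality.
By Lemma~\ref{l:obstacle}, both $y_k$ and $q_k$ converge to constants in $L^1(\mu)$. So does
$s_k$, and hence $v_k\to0$.

(iii) Let $k\to\infty$ in \eqref{eq:tele}, using $y_k\ge q_k$ and (ii).
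\end{proof}

Write $P_k\cdots P_1f=\sum_jw_{k,j}\,f\circ T^j$. The weights form a probability vector, and
\begin{equation}\label{eq:w}
w_{k,j}\le2^{-k},\qquad w_{k,j}=0\ \text{ for }j\ge2^{k+1}.
\end{equation}
With $\widetilde E_k(x)=\sum_jw_{k,j}\delta_{T^jx}$, the function in \eqref{eq:q} is
$q_k(x)=W_\sigma(\widetilde E_k(x),\mu)$.

\begin{proof}[Proof of Theorem~\ref{t:D}]
(i) The set $\mathcal K=\{\phi:[\phi]_\sigma\le1,\ \mu(\phi)=0\}$ contains $0$ and is compact
in $C(X)$. So the functions $q_k$ of \eqref{eq:q} are nonnegative and continuous, and they
form an obstacle because $P_k$ is positive. For invariant $\nu$ we have
$\nu(q_k)\ge\sup_{\mathcal K}\nu(\phi)=W_\sigma(\nu,\mu)$. Also
$q_k\le P_1\cdots P_{k-1}(\sup_{\mathcal K}P_k\phi)$, so
\begin{equation}\label{eq:meanq}
\mu(q_k)\le\int W_\sigma(E_{2^k}(x),\mu)\,d\mu(x).
\end{equation}
This tends to $0$, by the ergodic theorem applied to finite nets in $\mathcal K$. Now apply
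Proposition~\ref{p:rec}.

(ii) We construct the modulus and the obstacle together. For numbers $t_1=1$ and
$0<t_{j+1}\le t_j/2$ to be chosen, let
\[
\sigma_J(t)=\sum_{j=1}^J2^{-j}\min\{1,t/t_j\},\qquad\omega=\lim_{J\to\infty}\sigma_J.
\]
The coupling formula gives
\begin{equation}\label{eq:mono}
W_\omega\le W_{\sigma_{J+1}}+2^{-J-1}\le W_{\sigma_J}+2^{-J}.
\end{equation}
Put $k_0=-1$. At stage $J\ge1$, the numbers $t_1,\ldots,t_J$ and $k_{J-1}$ are known. We
continue the recursion for $k>k_{J-1}$ using
\[
q_k(x)=W_{\sigma_J}(\widetilde E_k(x),\mu)+2^{-J}.
\]
By \eqref{eq:mono} and the proof of (i), the inequality $q_k\le P_kq_{k-1}$ always holds.
If stage $J$ lasted forever, then Proposition~\ref{p:rec}~(ii) would give
$\mu(y_k)\to2^{-J}$. We may therefore end it at the first index $k_J>k_{J-1}$ with
$\mu(y_{k_J})<2^{1-J}$. Then choose $t_{J+1}$ so that $\omega_{F_{k_J}}(t_{J+1})\le2^{-J}$.

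Let $F$ be the limit function of the resulting obstacle. By \eqref{eq:tele}, $\mu(F)=0$. By
\eqref{eq:mono}, $\nu(q_k)\ge W_\omega(\nu,\mu)$ for all $k$ and all invariant $\nu$, so
$\nu(F)\le-W_\omega(\nu,\mu)$. Thus $F+\phi$ exposes $\mu$ whenever $[\phi]_\omega<1$.

It remains to bound $[F]_\omega$. Proposition~\ref{p:rec}~(i) gives
$0\le F-F_{k_J}\le4\cdot2^{-J}$. For $t_{J+2}<t\le t_{J+1}$ we therefore have
$\omega_F(t)\le5\cdot2^{-J}$, while $\omega(t)\ge2^{-J-1}$. For $t>t_2$ we have
$\omega(t)\ge1/2$, while $-1\le F\le2$ because $q_0\le1$. Hence $[F]_\omega\le10$.
\end{proof}

\section{The speed of equidistribution}\label{s:rate}

From now on $Tx=Bx$ is an ergodic toral endomorphism and $A=B^t$. Constants, including
those implicit in $\lesssim$ and $\asymp$, depend only on $B$ and $\sigma$. We call $B$
\emph{hyperbolic} if it has no eigenvalue of modulus one. Recall Kronecker's theorem: if
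all roots of a monic integer polynomial have modulus one, then they are roots of unity. It
shows that $B$ is hyperbolic when $d\le2$.

In this section we show that $W_\sigma(E_n(x),m)$ has mean comparable to $r_\sigma(n)$. For
independent points and $\sigma(t)=t$, the case $d=2$ is the theorem of Ajtai, Koml\'os, and
Tusn\'ady \cite{AKT84}. Our upper bound adapts the Fourier method of \cite{BL21}, and our
lower bound uses Lipschitz truncation as in \cite{AST19}.

Fix $n\ge2$ and let $I=\lfloor d^{-1}\log_2n\rfloor$. For $0\le i\le I$, put
\[
b_i=2^i\sigma(2^{-i}),\qquad V_i=\frac1n\sum_{j=i}^I2^{j(d-2)},
\]
and let $b_{-1}=V_{I+1}=0$. The $b_i$ are nondecreasing, and $\sqrt{V_I}\asymp2^{-I}$. We claim that
\begin{equation}\label{eq:r}
r_\sigma(n)\asymp\sum_{i=0}^I(b_i-b_{i-1})\sqrt{V_i}.
\end{equation}
For $d\ge3$ this holds because $V_i\asymp V_I$. For $d\le2$, summation by parts shows that
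the sum is comparable to $\sum_ib_i(V_i-V_{i+1})/\sqrt{V_i}$, and so to
\[
n^{-1/2}\sum_{i=0}^I2^{i/2}\sigma(2^{-i})\quad(d=1),\qquad
n^{-1/2}\sum_{i=0}^I\frac{2^i\sigma(2^{-i})}{\sqrt{I-i+1}}\quad(d=2).
\]
These are the dyadic discretisations of the integrals defining $r_\sigma(n)$. The formulas
also show that
\begin{equation}\label{eq:doubling}
r_\sigma(n)\gtrsim\sigma(2^{-I})\asymp\sigma(n^{-1/d}),\qquad
r_\sigma(n')\asymp r_\sigma(n)\ \text{ if }n'\asymp n.
\end{equation}

Half of the torus lies at distance $\gtrsim n^{-1/d}$ from any given $n$ points. Hence
\begin{equation}\label{eq:atoms}
W_\sigma(E_n(x),m)\gtrsim\sigma(n^{-1/d})\quad\text{for every }x.
\end{equation}
For the rest of the section, $\nu=E_n(x)$, and $\E$ denotes integration in $x$ against $m$.
For $k\in\Z^d\setminus\{0\}$ the vectors $A^jk$ are distinct, so
\begin{equation}\label{eq:second}
\E|\widehat\nu(k)|^2=1/n.
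\end{equation}

\begin{lemma}[A fourth moment estimate]\label{l:fourth}
Suppose that $B$ is hyperbolic. Let $a(k)=1/|k|$ on a finite subset of
$\Z^d\setminus\{0\}$, and $a(k)=0$ elsewhere. Then
\[
\sum_{k_1+\dots+k_4=0}\E\prod_{i=1}^4a(k_i)\widehat\nu(k_i)
\lesssim n^{-2}\|a\|_2^4+n^{-3}\|a\|_{4/3}^4,
\]
and every term of the sum is nonnegative.
\end{lemma}

\begin{proof}
The quantity $n^4\,\E\prod_i\widehat\nu(k_i)$ counts the solutions
$j\in\{0,\ldots,n-1\}^4$ of $\sum_iA^{j_i}k_i=0$. Call a solution \emph{degenerate} if a
proper nonempty subsum vanishes.

A degenerate solution splits into two vanishing pairs. The equation $A^jk+A^{j'}k'=0$ has at
most $n$ solutions, and has none unless $-k'$ lies in the orbit $\{A^lk:l\in\Z\}$. In an
adapted norm, the stable and unstable components of $A^lk$ respectively shrink and grow by a
definite factor at each step. So the orbit has $O(1)$ points in each dyadic annulus, and the
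sum of $1/|k'|$ over its points with $|k'|\ge|k|$ is $O(1/|k|)$. By symmetry in $k$ and $k'$,
the weighted count of vanishing pairs is $O(n\|a\|_2^2)$. Degenerate solutions therefore
contribute $O(n^{-2}\|a\|_2^4)$.

Next, let $u_1,\ldots,u_l\in\mathbb C^d$ be nonzero, with $2\le l\le4$. We claim that the
nondegenerate solutions $j\in\Z^l$ of $\sum_iA^{j_i}u_i=0$ form $O(1)$ classes modulo
$\Z(1,\ldots,1)$, uniformly in the $u_i$. In a complete flag of $A$-invariant subspaces, take
the smallest member containing all $u_i$. Let $\ell$ be a linear form on it whose kernel is
the preceding member. Then $\ell\circ A=\lambda\ell$ for an eigenvalue $\lambda$, and
\[
\sum_i\lambda^{j_i}\ell(u_i)=0,
\]
where not all terms vanish. The two largest terms, say with indices $p$ and $q$, agree in
modulus up to a factor of $3$. Since $|\lambda|\ne1$, there are $O(1)$ possibilities for
$(p,q,j_p-j_q)$. This proves the claim for $l=2$. For $l>2$, replace $u_p$ and $u_q$ by the
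single nonzero vector $A^{j_p-j_q}u_p+u_q$, and use induction.

Each quadruple $(k_i)$ thus has $O(n)$ nondegenerate solutions. Their contribution is
$\lesssim n^{-3}(a*a*a*a)(0)\le n^{-3}\|a\|_{4/3}^4$, by Young's inequality.
\end{proof}

Fix a smooth radial function $\chi\colon\R^d\to[0,1]$ that equals $1$ for $|\xi|\le1$ and $0$
for $|\xi|\ge2$. For $i\in\Z$, let $K_i$ be the operator with Fourier multiplier
$\chi(2^{-i}k)$. It is convolution with a rescaled Schwartz function of integral one, so
\begin{equation}\label{eq:moll}
\|\phi-K_i\phi\|_\infty\lesssim\omega_\phi(2^{-i}),\qquad
\|\nabla K_i\phi\|_\infty\lesssim2^i\omega_\phi(2^{-i}).
\end{equation}
Let $W^{(i)}$ be the Wasserstein distance for the modulus $\min\{t,2^{-i}\}$.

\begin{lemma}[A lower bound at each scale]\label{l:scale}
If $d\le2$ and $0\le i\le I$, then $\E\,W^{(i)}(\nu,m)\gtrsim\sqrt{V_i}$.
\end{lemma}

\begin{proof}
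The multiplier of $Q=K_I-K_{i-2}$ takes values in $[0,1]$. It equals $1$ for
$2^{i-1}\le|k|\le2^I$, and it vanishes outside $S=\{k:2^{i-2}<|k|<2^{I+1}\}$. Let $h$ be a real
trigonometric polynomial with $-\Delta h=Q\nu$. By \eqref{eq:second},
$\E\|\nabla h\|_2^2\asymp V_i$.

Apply Lemma~\ref{l:fourth} with the set $S$. We have $\|a\|_2^2\asymp nV_i$. For $d=1$,
$\|a\|_{4/3}^4\lesssim2^{-i}\le n2^{-2i}$, and for $d=2$,
$\|a\|_{4/3}^4\lesssim2^{2I}\le n$. In both cases $n^{-3}\|a\|_{4/3}^4\lesssim V_i^2$.
Expanding $|\nabla h|^4$ in Fourier series gives $\E\|\nabla h\|_4^4\lesssim V_i^2$.

For a Lipschitz function $\phi$, \eqref{eq:moll} gives $\Lip(Q\phi)\lesssim\Lip(\phi)$ and
$\|Q\phi\|_\infty\lesssim2^{-i}\Lip(\phi)$. Hence
\begin{equation}\label{eq:test}
\int\nabla\phi\cdot\nabla h\,dm=(\nu-m)(Q\phi)\lesssim\Lip(\phi)\,W^{(i)}(\nu,m).
\end{equation}
Let $H\ge|\nabla h|$ be the Hardy--Littlewood maximal function of $|\nabla h|$. We use the
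standard inequalities $\|H\|_4\lesssim\|\nabla h\|_4$ and
$|h(u)-h(u')|\lesssim|u-u'|(H(u)+H(u'))$; see \cite{Ha96} for the latter. For $t>0$, the
restriction of $h$ to $\{H\le t\}$ thus extends to a function $\phi$ with
$\Lip(\phi)\lesssim t$. Almost everywhere on this set, $\nabla\phi=\nabla h$. On its
complement, $|\nabla\phi-\nabla h||\nabla h|\lesssim H^2\le t^{-2}H^4$. Taking expectations
in \eqref{eq:test}, we find constants $c,C>0$ with
\[
t\,\E\,W^{(i)}(\nu,m)\ge cV_i-Ct^{-2}V_i^2.
\]
Choose $t^2=2CV_i/c$.
\end{proof}

\begin{prop}[The mean Wasserstein distance]\label{p:rate}
For all $n\ge2$, $\int W_\sigma(E_n(x),m)\,dm(x)\asymp r_\sigma(n)$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Let $D_i=\{k\in\Z^d:2^{i-1}<|k|\le2^i\}$, and let $[\phi]_\sigma\le1$.
Approximating $\phi$ by $K_{I-1}\phi$ gives
\[
|(\nu-m)(\phi)|\lesssim\sigma(2^{-I})
+\sum_{i=0}^I\sum_{k\in D_i}|\widehat\phi(k)||\widehat\nu(k)|.
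\]
By \eqref{eq:moll} and Parseval's identity,
$\sum_{|k|\le2^i}|k|^2|\widehat\phi(k)|^2\lesssim b_i^2$. For $l\in\Z$, let $S_l$ be the union
of those $D_i$, $0\le i\le I$, for which $2^l<b_i\le2^{l+1}$. The Cauchy--Schwarz inequality on
each $S_l$ yields
\[
W_\sigma(\nu,m)\lesssim\sigma(2^{-I})
+\sum_l2^l\Bigl(\sum_{k\in S_l}|k|^{-2}|\widehat\nu(k)|^2\Bigr)^{1/2}.
\]
Define a nonincreasing function $U$ by $U(u)=\sqrt{V_i}$ for $b_{i-1}\le u<b_i$, and $U(u)=0$
for $u\ge b_I$. By \eqref{eq:second}, the last sum has expectation
$\lesssim\sum_l2^lU(2^l)\le2\int_0^\infty U$. This integral is the sum in \eqref{eq:r}.
Together with \eqref{eq:doubling}, this proves the upper bound.

\emph{Lower bound.} For $d\ge3$ use \eqref{eq:atoms}, so let $d\le2$. Interpolate $\sigma$
linearly between the points $2^{-j}$, $j\ge0$, and extend by a constant beyond $1$. The
result is concave and at most $\sigma$. It has the form
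$\sum_{j\ge0}\alpha_j\min\{t,2^{-j}\}$ with $\alpha_j\ge0$. The coupling formula gives
$W_\sigma\ge\sum_j\alpha_jW^{(j)}$.

Now $b_i=\sum_j\alpha_j\min\{1,2^{i-j}\}$, so
$b_i-b_{i-1}\le\sum_{j\ge i}\alpha_j2^{i-j}$. Also $V_{i-1}\le3V_i$ for $1\le i\le I$, so
$\sum_{i\le J}2^i\sqrt{V_i}\lesssim2^J\sqrt{V_J}$ for $J\le I$. Thus \eqref{eq:r} gives
\[
r_\sigma(n)\lesssim\sum_{j\le I}\alpha_j\sqrt{V_j}+\sum_{j>I}\alpha_j2^{-j}.
\]
The first sum is $\lesssim\E\,W_\sigma(\nu,m)$ by Lemma~\ref{l:scale}. The second is at most
$\sigma(2^{-I})$, and so obeys the same bound by \eqref{eq:atoms}.
\end{proof}

\section{Periodic points and fluctuations}\label{s:periodic}

Let $\Pi_N$ be the finite group of fixed points of $T^N$, and let $m_N$ be its uniform
measure, which is $T$-invariant. We show that $m_N$ is exponentially close to $m$, and that
it can be generated from independent random variables. A variance inequality follows.
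Approximation by periodic orbits without hyperbolicity goes back to Marcus \cite{Ma80}. For
variance inequalities in hyperbolic and nonuniformly hyperbolic systems, see
\cite{CCS05,CG12}.

Let $\pi_c$ be the spectral projection of $B$ for the eigenvalues of modulus one, and let
$\pi_h=\mathrm{Id}-\pi_c$. The first lemma is a form of Katznelson's lemma \cite{Ka71}.

\begin{lemma}[A Diophantine estimate]\label{l:M}
There is $C_0\ge1$ such that, for every $0<\eta\le1$, the matrix
$M=C_0\eta^{1-d}\pi_h+\eta\pi_c$ satisfies $|M^tk|\ge1+\|B\|$ for all
$k\in\Z^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $k,Ak,\ldots,A^{l-1}k$ be a basis of the smallest $A$-invariant subspace $V$ containing
$k$. These integer vectors have length $\lesssim|k|$ and span a parallelepiped of volume at
least $1$. By Cramer's rule, a unit vector of $V$ has coordinates $O(|k|^{d-1})$ in this
basis. The characteristic polynomial of $A|_V$ has integer coefficients, so by Kronecker's
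theorem $V$ contains a unit vector fixed by $\pi_h^t$. Since $\pi_h^t$ commutes with $A$, it
follows that $|\pi_h^tk|\gtrsim|k|^{1-d}$.

Suppose that $|M^tk|<1+\|B\|$. Then $|\pi_h^tk|\lesssim\eta^{d-1}/C_0$ and
$|\pi_c^tk|\lesssim1/\eta$, with constants independent of $C_0$. Hence
$|k|\lesssim1/\eta$, and so $|\pi_h^tk|\gtrsim\eta^{d-1}$. This is impossible for large $C_0$.
\end{proof}

Fix a Schwartz probability density $\psi$ on $\R^d$ whose Fourier transform is supported in
the open unit ball, and put $\psi_M(z)=\psi(M^{-1}z)/|\det M|$. For every $u\in\R^d$, Poisson
summation gives
\begin{equation}\label{eq:poisson}
\sum_{z\in u+\Z^d}\psi_M(z)=1,\qquad
\sum_{z\in u+\Z^d}|M^{-1}z|^2\psi_M(z)=\int|z|^2\psi(z)\,dz,
\end{equation}
because by Lemma~\ref{l:M} only the zero frequency contributes.

Let $2c_0>0$ be the least value of $|\lambda^j-1|$, for $1\le j\le d$ and eigenvalues $\lambda$
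of modulus one. Call $N\ge1$ \emph{good} if $|\lambda^N-1|\ge c_0$ for all such $\lambda$. For
hyperbolic $B$, every $N$ is good. In general, each $\lambda$ excludes at most one of any
$d+1$ consecutive integers, so one of these is good.

For good $N$, put $G_j=B^j(B^N-\mathrm{Id})^{-1}$. There is $\theta\in(0,1)$ such that
\begin{equation}\label{eq:G}
\|G_jM\|\lesssim\eta^{1-d}\theta^{\min\{j,N-j\}}+\eta N^{d^2}\qquad(0\le j<N),
\end{equation}
and the second term is absent if $B$ is hyperbolic. Indeed, on the stable subspace $B^j$
decays exponentially and $(B^N-\mathrm{Id})^{-1}$ is bounded. On the unstable subspace,
$G_j=B^{j-N}(\mathrm{Id}-B^{-N})^{-1}$. On the range of $\pi_c$ we have
$\|B^j\|\lesssim N^{d-1}$ for $j\le N$, and Cramer's rule gives
$\|(B^N-\mathrm{Id})^{-1}\|\lesssim N^{(d-1)^2}$.

\begin{lemma}[Coupling with periodic points]\label{l:coupling}
The following hold:
\begin{enumerate}
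\item[(i)] If $B$ is hyperbolic, then for every $N$ there is a coupling $(x,p)$ of $m$ and
$m_N$ with $\sum_{j<N}|T^jx-T^jp|\lesssim1$.
\item[(ii)] There is $c_1>0$ such that, for all large good $N$, there is a coupling $(x,p)$ of
$m$ and $m_N$ with $|x-p|\le e^{-c_1N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\T^d$, let $z$ minimise $|M^{-1}z|$ over the coset $(B^N-\mathrm{Id})x+\Z^d$, with ties
broken lexicographically. By \eqref{eq:poisson}, $|M^{-1}z|\lesssim1$. The point
$p(x)=x-G_0z$ lies in $\Pi_N$, and $|T^jx-T^jp(x)|\lesssim\|G_jM\|$. Since
$p(x+p')=p(x)+p'$ for $p'\in\Pi_N$, the map $p$ sends $m$ to $m_N$.

For (i), take $\eta=1$ in \eqref{eq:G}. For (ii), take $\eta=\theta^{N/(2d)}$ and
$j=\lfloor N/2\rfloor$. Then $(T^jx,T^jp(x))$ is also a coupling of $m$ and $m_N$, and its two
points are at distance $\lesssim N^{d^2}\theta^{N/(2d)}$.
\end{proof}

The next lemma identifies a Haar measure by writing Fourier coefficients as products, a
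device used for algebraic actions by Hayes \cite{Hay21}.

\begin{lemma}[Independent coordinates]\label{l:iid}
Let $N$ be good, and let $Z_0,\ldots,Z_{N-1}$ be independent random vectors in $\Z^d$ with
$\mathbb P(Z_i=z)=\psi_M(z)$. Then $p=\sum_iG_iZ_i\bmod\Z^d$ has law $m_N$, and
\[
T^jp=\sum_iG_{(i+j)\bmod N}Z_i\bmod\Z^d.
\]
\end{lemma}

\begin{proof}
We have $p\in\Pi_N=G_0\Z^d/\Z^d$. The formula for $T^jp$ holds because $G_{N+l}-G_l=B^l$ is an
integer matrix. For $k\in\Z^d$, independence and Poisson summation give
\[
\E\,e^{-2\pi\sqrt{-1}\,k\cdot p}
=\prod_{i=0}^{N-1}\ \sum_{\xi\in G_i^tk+\Z^d}\widehat\psi(M^t\xi).
\]
Suppose that this is nonzero. Then there are $\xi_i\in G_i^tk+\Z^d$ with $|M^t\xi_i|<1$.
Reading indices modulo $N$, each $A\xi_i-\xi_{i+1}$ is an integer vector. As $M^t$ commutes
with $A$, we have $|M^t(A\xi_i-\xi_{i+1})|<1+\|B\|$. Lemma~\ref{l:M} now gives
$\xi_{i+1}=A\xi_i$, so $A^N\xi_0=\xi_0$, and hence $\xi_0=0$. Thus $G_0^tk\in\Z^d$, which means
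that the character $k$ is trivial on $\Pi_N$. Every nontrivial character of $\Pi_N$ therefore
has mean zero at $p$.
\end{proof}

We use the Efron--Stein inequality \cite[Theorem~3.1]{BLM13}: if $Y$ is a square integrable
function of independent variables, and $Y_i$ is obtained by resampling the $i$th of them,
then $\operatorname{Var}Y\le\frac12\sum_i\E(Y-Y_i)^2$.

\begin{prop}[A variance inequality]\label{p:var}
Let $n\ge2$, and suppose that $\Phi\colon(\T^d)^n\to\R$ satisfies
\begin{equation}\label{eq:sep}
|\Phi(u)-\Phi(u')|\le\frac1n\sum_{j=0}^{n-1}\sigma(|u_j-u_j'|).
\end{equation}
Then $\Phi(x,Tx,\ldots,T^{n-1}x)$ has standard deviation $O(r_\sigma(n))$ with respect to $m$.
\end{prop}

\begin{proof}
Keep $I$, $b_i$, and $V_i$ from Section~\ref{s:rate}. By \eqref{eq:doubling}, uniform errors of
size $\sigma(2^{-I})$ may be ignored. The modulus $\tau(t)=\min\{\sigma(t),b_It\}$ satisfies
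$\sigma-\sigma(2^{-I})\le\tau\le\sigma$. So
\[
\Psi(u)=\min_{u'}\Bigl\{\Phi(u')+\frac1n\sum_j\tau(|u_j-u'_j|)\Bigr\}
\]
is within $\sigma(2^{-I})$ of $\Phi$, and satisfies \eqref{eq:sep} with $\tau$ in place of
$\sigma$. Choose a good $N\ge n$ with $N\asymp n$, large enough that
Lemma~\ref{l:coupling}~(ii) applies and $\|B\|^ne^{-c_1N}\le2^{-I}$. It then suffices to treat
$Y=\Psi(p,\ldots,T^{n-1}p)$, with $p$ as in Lemma~\ref{l:iid}.

Replace $Z_i$ by an independent copy $Z_i'$, and let $\zeta=|M^{-1}(Z_i-Z_i')|$. By
\eqref{eq:poisson}, $\E\zeta^2\lesssim1$. The point $T^jp$ moves by at most
$\zeta\|G_{(i+j)\bmod N}M\|$. Hence $|Y-Y_i|\le(1+\zeta)\Sigma/n$, where
\[
\Sigma=\sum_{l=0}^{N-1}\tau(\|G_lM\|).
\]
Thus $\operatorname{Var}Y\lesssim\Sigma^2/n$. It remains to choose $\eta$ so that
$\Sigma\lesssim\sqrt n\,r_\sigma(n)$.

If $B$ is hyperbolic, take $\eta=1$. Since $2^{-i}\le\sqrt{nV_i}$, \eqref{eq:G} and
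\eqref{eq:r} give
\[
\Sigma\lesssim\sum_{i\ge0}\tau(2^{-i})\lesssim\sum_{i=0}^I2^{-i}b_i
\lesssim\sum_{i=0}^I2^{-i}(b_i-b_{i-1})\lesssim\sqrt n\,r_\sigma(n).
\]
Otherwise $d\ge3$, and we take $\eta=N^{-d^2-2}$. Then $\|G_lM\|\lesssim N^{-2}$ for all but
$O(\log N)$ values of $l$. As $\tau\le\sup\sigma$ and $b_I\lesssim N$, we obtain
$\Sigma\lesssim\log N\lesssim n^{1/2-1/d}\lesssim\sqrt n\,r_\sigma(n)$.
\end{proof}

\section{The optimal modulus of continuity}\label{s:optimal}

We now apply the estimates of the last two sections to the recursion, and to periodic orbit
measures.

\begin{proof}[Proof of Theorem~\ref{t:B}]
(i) Locking follows from Theorem~\ref{t:D}~(i). To bound the modulus of continuity, we
estimate the remainder $F^\sigma-F_k$ and the Lipschitz constant of $F_k$.

Let $\mathcal L_k$ be the class of functions $\Phi(x,Tx,T^2x,\ldots)$ with
\[
|\Phi(u)-\Phi(u')|\le\sum_jw_{k,j}\,\sigma(|u_j-u_j'|).
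\]
It contains $q_k$ and $P_k\mathcal L_{k-1}$, and it is closed under maxima and under addition
of constants. By induction it contains $P_ky_{k-1}$ and $y_k$. By \eqref{eq:w},
Proposition~\ref{p:var} applies to $\Phi/2$ with $n=2^{k+1}$. Hence
$s_k=P_ky_{k-1}-q_k$ has standard deviation $O(r_\sigma(2^k))$, and so
$v_k\lesssim r_\sigma(2^k)$. By \eqref{eq:meanq} and Proposition~\ref{p:rate}, also
$m(q_k)\lesssim r_\sigma(2^k)$. Proposition~\ref{p:rec} now gives
\begin{equation}\label{eq:tail}
\|F^\sigma-F_k\|_\infty\le2m(q_k)+3v_k\lesssim r_\sigma(2^k).
\end{equation}

Next, an optimal coupling of $\sum_jw_{k,j}\delta_{u_j}$ with $m$ sends each atom to a measure
that is at most $m$. Moving one atom a distance $h$ therefore increases the cost by at most
\[
\int_{\T^d}\bigl(\sigma(|z|+h)-\sigma(|z|)\bigr)\,dm(z)
\lesssim\int_0^\infty\bigl(\sigma(t+h)-\sigma(t)\bigr)\,dt\le h\sup\sigma,
\]
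since the law of $|z|$ has bounded density. With $\Lambda=2\|B\|$, it follows that
$\Lip(q_k)\le C\Lambda^{2^{k+1}}$ for a constant $C$. By induction, $P_ky_{k-1}$ and $y_k$ obey
the same bound. Hence $\Lip(F_k)\lesssim\Lambda^{2^{k+1}}$.

For large $n$, take the largest $k$ with $\Lambda^{2^{k+1}}\le e^{n/2}$. Then $2^k\asymp n$, and
\eqref{eq:tail} and \eqref{eq:doubling} give
$\omega_{F^\sigma}(e^{-n})\lesssim e^{-n/2}+r_\sigma(n)\lesssim r_\sigma(n)$.

(ii) We first show that
\begin{equation}\label{eq:per}
\int W_\sigma(E_N(p),m)\,dm_N(p)\gtrsim r_\sigma(N).
\end{equation}
For $d\ge3$ this follows from \eqref{eq:atoms}. For $d\le2$, take the coupling of
Lemma~\ref{l:coupling}~(i). Concavity and \eqref{eq:atoms} give
\[
W_\sigma(E_N(x),E_N(p))\le\sigma\Bigl(\frac1N\sum_{j<N}|T^jx-T^jp|\Bigr)
\lesssim\sigma(1/N)\lesssim W_\sigma(E_N(p),m).
\]
So $W_\sigma(E_N(x),m)\lesssim W_\sigma(E_N(p),m)$, and Proposition~\ref{p:rate} yields
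\eqref{eq:per}.

Suppose that $f$ satisfies \eqref{eq:gap}. Given a large $n$, choose a good $N\ge n/c_1$ with
$N\asymp n$. The measures $E_N(p)$, $p\in\Pi_N$, are invariant, and their average is $m_N$.
Averaging \eqref{eq:gap} over them, and then using Lemma~\ref{l:coupling}~(ii), we obtain
\[
\delta\,r_\sigma(n)\lesssim\delta\int W_\sigma(E_N(p),m)\,dm_N(p)
\le m(f)-m_N(f)\le\omega_f(e^{-n}).
\]
This proves (ii). The last assertion follows from (i) and (ii), since
$\omega(e^{-n-1})\asymp\omega(e^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Clearly (ii) implies (i). If (i) holds, then any $f$ in the open set satisfies \eqref{eq:gap}
with $\sigma=\omega$. Theorem~\ref{t:B} and \eqref{eq:doubling} give
$\omega(1/n)=O(r_\omega(n))=O(\omega(e^{-n}))$. Taking $n=\lceil1/t\rceil$ proves (iii).

Assume (iii), and put $s=n^{-1/(d+2)}$. Substituting the bound
$\omega(t)\le\omega(s)(1+t/s)$ into the definition of $r_\omega(n)$ gives
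$r_\omega(n)=O(\omega(s))$. Two applications of (iii) give
$\omega(s)=O(\omega(\exp(-e^{1/s})))$, and $e^{1/s}\ge n$ for large $n$. Thus
$r_\omega(n)=O(\omega(e^{-n}))$, so $F^\omega\in C^\omega$ by Theorem~\ref{t:B}~(i). The rest
of (ii) follows from Theorem~\ref{t:D}~(i).
\end{proof}

For the doubling map, the thresholds can be fixed in advance.

\begin{proof}[Proof of Theorem~\ref{t:A}]
In this proof, let $q_k(x)=W(E_{2^k}(x),m)$, so that $q_0=1/4=y_0$. Since
$y_{k-1}\ge q_{k-1}$, convexity of $W(\cdot,m)$ gives $z_k\ge q_k$. Hence
$0\le z_k-y_k\le2^{-k/2}$, and the series converges uniformly. For invariant $\nu$ we have
$\nu(z_k)=\nu(y_{k-1})$ and $\nu(q_k)\ge W(\nu,m)$. Therefore
\[
\nu(F)=-\lim_k\nu(y_k)\le-W(\nu,m).
\]

We next show that $m(F)=0$. Put $n=2^k$. By induction, each of $z_k$ and $y_k$ is a function
of $x,\ldots,T^{n-1}x$ that is $(1/n)$-Lipschitz in every variable. Changing the $i$th binary
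digit of $x$ thus changes $z_k$ by at most $\beta_i=n^{-1}\sum_{j<\min\{i,n\}}2^{j-i}$. Here
$\beta_i\le1/n$ and $\sum_{i\ge1}\beta_i=1$. Apply the Efron--Stein inequality to finitely
many digits and pass to the limit. This gives
$\operatorname{Var}z_k\le\frac14\sum_i\beta_i^2\le1/(4n)$, and hence
\[
m\bigl((z_k-m(z_k))_+\bigr)\le\tfrac14n^{-1/2}.
\]
By Parseval's identity, $W(\nu,m)^2\le\sum_{l\ne0}|\widehat\nu(l)|^2/(2\pi l)^2$ for every
probability measure $\nu$. So \eqref{eq:second} gives $m(q_k)\le(12n)^{-1/2}$. Consequently, if
$m(z_k)=m(y_{k-1})\le2^{-k/2}$, then
\[
m(y_k)\le m\bigl((z_k-m(z_k))_+\bigr)+m(q_k)
\le\Bigl(\frac14+\frac1{\sqrt{12}}\Bigr)2^{-k/2}\le2^{-(k+1)/2}.
\]
The hypothesis holds for $k=1$, and so for all $k$. Thus $m(F)=0$, and $F+\phi$ exposes $m$
whenever $\Lip(\phi)<1$.

Both $z_k$ and $y_k$ have Lipschitz constant at most $2^{2^k}$. Therefore
\[
\omega_F\bigl(2^{-2^{k+1}}\bigr)\le2k\,2^{-2^k}+\sum_{j>k}2^{-j/2}\lesssim2^{-k/2},
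\]
which gives the stated modulus. The last assertion is Theorem~\ref{t:B}~(ii), since
$r_\sigma(n)\asymp n^{-1/2}$ for $d=1$ and $\sigma(t)=\min\{t,1\}$.
\end{proof}

\end{document}
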